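\documentclass{article}

\title{A short proof of the uniform Landau theorem for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $B(n,q)$ count the monic polynomials of degree $n$ over $\FF_q$, $q$ odd, that can be written as $A^2+TB^2$. Gorodetsky proved that
\begin{equation*}
B(n,q)=K_q\cdot\binom{n-\frac12}{n}\cdot q^n+O\left(\frac{q^{n-1}}{n^{3/2}}\right)
\end{equation*}
with an absolute implied constant, by means of an effective version of Darboux's method. We give a one-page proof, with implied constant $15$. It rests on a count of squares and on a telescoping inequality for binomial coefficients. The same idea handles polynomials with prime factors of even degree, and also gives a short proof of the effective Darboux theorem itself.
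\end{abstract}

\section{Introduction}
In 1908 Landau \cite{land} showed that the number of sums of two squares in $[1,x]$ is asymptotic to $Kx/\sqrt{\ln x}$, where
\begin{equation}
K=\frac{1}{\sqrt2}\prod_{p\equiv3\bmod4}(1-p^{-2})^{-1/2}.
\end{equation}
Bary-Soroker, Smilansky and Wolf \cite{bsw} carried the problem over to $\FF_q[T]$, for $q$ an odd prime power, with $\sqrt{-T}$ in the role of $\sqrt{-1}$. The quantity to be estimated is
\begin{equation}
B(n,q)=\#\{f\in\FF_q[T]\text{ monic of degree }n:\ f=A^2+TB^2\text{ for some }A,B\in\FF_q[T]\}.
\end{equation}
Throughout, $P$ denotes a prime, that is, a monic irreducible polynomial. We write $\chi(f)=\left(\frac fT\right)\in\{0,\pm1\}$ for the quadratic character of $f(0)\in\FF_q$, and set
\begin{equation}\label{eq:kq}
K_q=(1-q^{-1})^{-\frac12}\prod_{\chi(P)=-1}(1-q^{-2\deg P})^{-\frac12}.
\end{equation}
Two estimates are obtained in \cite[Thms.~1.2 and 1.3]{bsw}, the first by counting factorization types and the second by contour integration:
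\begin{align}
B(n,q)&=\frac{1}{4^n}\binom{2n}{n}q^n+O_n(q^{n-1}),\qquad q\to\infty,\label{eq:largeq}\\
B(n,q)&=K_q\frac{q^n}{\sqrt{\pi n}}+O_q\left(\frac{q^n}{n^{3/2}}\right),\qquad n\to\infty.\label{eq:largen}
\end{align}
Gorodetsky \cite[Thm.~1.1]{gor} then found a single formula that is valid however $q^n$ tends to infinity. For a geometric approach to \eqref{eq:largeq} see Matei \cite{matei}, and for norms from other Galois extensions see \cite[App.~A]{bgks}.

The purpose of this note is a simpler proof of Gorodetsky's theorem. We obtain it in the following explicit form.
\begin{thm}\label{thm:main}
For every odd prime power $q$ and every $n\ge1$,
\begin{equation}\label{eq:main}
\left|B(n,q)-K_q\cdot\binom{n-\frac12}{n}\cdot q^n\right|\le15\,\frac{q^{n-1}}{n^{3/2}}.
\end{equation}
Moreover, $1\le K_q\le1+\frac1{q-1}$.
\end{thm}
\begin{remark}
Since $\binom{n-1/2}{n}=4^{-n}\binom{2n}{n}=(\pi n)^{-1/2}(1+O(1/n))$, the theorem contains \eqref{eq:largeq} and \eqref{eq:largen}. The relative error is $O(1/(qn))$, which tends to $0$ as $q^n\to\infty$.
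\end{remark}
The proof consists of \S\ref{sec:mainproof} and \S\ref{sec:lemproof}. It involves no counting of primes, no derivatives and no integrals. Like the earlier proofs, it starts from the description of the polynomials $A^2+TB^2$ by their prime factors, which we reprove in \S\ref{sec:fermat}. The other results of the note, Theorems \ref{thm:even} and \ref{thm:darboux}, are not needed for it.

\section{Further applications}\label{sec:further}
Now let $q$ be any prime power. Among the monic polynomials of degree $2n$, let $B_1(2n,q)$ count those in which every prime of odd degree has even multiplicity. For odd $q$ and a non-square $\alpha\in\FF_q$, these are the ones of the form $A^2-\alpha B^2$; see \cite[\S2.1]{gor}. Let $B_2(2n,q)$ count those with no prime factor of odd degree, and let $B_3(2n,q)$ count the squarefree ones among the latter. Our argument gives \cite[Thm.~2.1]{gor} as well.
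\begin{thm}\label{thm:even}
For $i=1,2,3$ there is a constant $C_{q,i}$ with $|C_{q,i}-1|\le\frac1{q-1}$ such that, for every $n\ge1$,
\begin{equation}
\left|B_i(2n,q)-C_{q,i}\cdot\binom{n-\frac12}{n}\cdot q^{2n}\right|\le12\,\frac{q^{2n-1}}{n^{3/2}}.
\end{equation}
\end{thm}
The proof is in \S\ref{sec:even}. Two more problems are treated in \cite{gor}, on divisors in higher genus and on prime factors in an arithmetic progression. Their analytic input is Theorem \ref{thm:darboux} below.

\section{Methods}\label{sec:methods}
Write $[u^n]$ for the extraction of the $n$th coefficient of a power series, and put
\begin{equation}
w_n=[u^n](1-u)^{-\frac12}=\binom{n-\frac12}{n}.
\end{equation}
After rescaling, the generating functions in Theorems \ref{thm:main} and \ref{thm:even} have the form $h(u)(1-u)^{-1/2}$, where the coefficients $h_k$ of $h$ decay geometrically. So we have to compare $\sum_kh_kw_{n-k}$ with $\sum_kh_kw_n$. Comparing these sums term by term is the classical way of showing that they are asymptotic for fixed $h$; see \cite[Thm.~VI.12]{flaj}. Knuth and Wilf \cite{knuth} likewise proved Darboux's lemma by estimating a convolution. We make the comparison with a single inequality, valid for all $k\ge0$, and obtain the following.
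\begin{lem}\label{lem:key}
Let $h(u)=\sum_{k\ge0}h_ku^k$ satisfy $\sum_kk^2|h_k|<\infty$. Then for every $n\ge1$,
\begin{equation}
\left|[u^n]\,h(u)(1-u)^{-\frac12}-h(1)w_n\right|\le\frac1{n^{3/2}}\sum_{k\ge1}k^2|h_k|.
\end{equation}
\end{lem}

The closest earlier argument is that of \cite{gor}, from which we take the binomial main term and the plan of working with the convolution. There, the coefficients of $\ln h$ are computed from prime-counting identities and inserted in a general expansion \cite[Thm.~3.3]{gor}, whose proof takes five auxiliary lemmas. With its leading term alone, that expansion saves only $q^{-1/2}$. It is therefore applied with a secondary term, which is estimated separately, as is the case $n=1$. The constant is then identified with $K_q$ by an appeal to \eqref{eq:largen}.

We bound the coefficients of $h$ itself. They are nonnegative, and $h^2$ is the rescaled generating function of a set of polynomials of the form $G^2$ or $TG^2$. Counting the possible $G$ gives $h_k\le\frac12q^{-\lceil k/2\rceil}$ for $k\ge1$, and Lemma \ref{lem:key} then saves the full factor $1/q$ in one step.

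Among later works on related problems, Iudelevich \cite{iud} estimates similar convolutions directly for large $q$ and $n$, and relies on \cite[Thm.~3.3]{gor} in the limit $q^n\to\infty$. Elboim and Gorodetsky \cite{eg} obtain uniform estimates for almost primes by contour integration.

Although we have no need of the general expansion, it too follows quickly from a termwise bound. We state it with the singularity placed at $u=1$, and write $(x)_j=x(x-1)\cdots(x-j+1)$.
\begin{thm}\label{thm:darboux}
Let $0<c_1<1$, $c_2>0$ and $0<r\le1/\sqrt2$. Let $h(u)=\exp\left(\sum_{j\ge1}t_ju^j/j\right)$, where $|t_j|\le c_2r^j$. For integers $n>m\ge0$, define $E$ by
\begin{equation}
[u^n]\,h(u)(1-u)^{-c_1}=\binom{n+c_1-1}{n}\left(\sum_{j=0}^m\frac{\binom{j-c_1}{j}}{\binom{n+c_1-1}{j}}\frac{h^{(j)}(1)}{j!}+E\right).
\end{equation}
Then
\begin{equation}\label{eq:darboux}
|E|\le D_m\,e^{3c_2r}(c_2+m)_{m+1}\left(\frac rn\right)^{m+1}+\frac n{c_1}\binom{n+c_2-1}{n}r^n\ll_{m,c_1,c_2}\left(\frac rn\right)^{m+1},
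\end{equation}
where $D_m$ depends only on $m$, and $D_0\le21$.
\end{thm}
Taking $h(u)=a(\beta u)$ in the notation of \cite[Thm.~3.3]{gor} recovers that theorem. Lemma \ref{lem:key} and Theorem \ref{thm:darboux} are proved in \S\ref{sec:asymp}.

\section{Polynomials of the form \texorpdfstring{$A^2+TB^2$}{A2+TB2}}
The arithmetic of the problem is contained in the following analogue of Fermat's two-squares theorem.
\begin{proposition}[{\cite[Thm.~2.5]{bsw}}]\label{prop:fermat}
Let $q$ be odd. A monic $f\in\FF_q[T]$ has the form $A^2+TB^2$ exactly when each prime $P$ with $\chi(P)=-1$ divides $f$ to an even power.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}
We first factor the generating function in Landau's manner, as in \cite[\S4.1]{bsw}. By Proposition \ref{prop:fermat}, we have the identity of formal power series
\begin{equation}
F(x):=\sum_{n\ge0}B(n,q)x^n=\prod_{\chi(P)\ne-1}(1-x^{\deg P})^{-1}\prod_{\chi(P)=-1}(1-x^{2\deg P})^{-1}.
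\end{equation}
There are $q^n$ monic polynomials of degree $n$. For $n\ge1$ their constant terms are equidistributed in $\FF_q$, so $\chi$ sums to zero over them. Hence
\begin{equation}\label{eq:zl}
Z(x):=\prod_P(1-x^{\deg P})^{-1}=\frac1{1-qx},\qquad L(x):=\prod_P(1-\chi(P)x^{\deg P})^{-1}=1.
\end{equation}
Put
\begin{equation}\label{eq:a}
a(x)=\sum_{k\ge0}a_kx^k:=(1-x)^{-\frac12}\prod_{\chi(P)=-1}(1-x^{2\deg P})^{-\frac12}.
\end{equation}
Then $F^2=ZLa^2$: on each side, a prime with $\chi(P)=-1$ contributes $(1-x^{2\deg P})^{-2}$, and any other prime, $T$ included, contributes $(1-x^{\deg P})^{-2}$. As $F(0)=a(0)=1$, it follows that
\begin{equation}\label{eq:factor}
F(x)=a(x)(1-qx)^{-\frac12}.
\end{equation}

Every factor in \eqref{eq:a} has nonnegative coefficients. Therefore $a_k\ge0$, and $\sum_ka_kq^{-k}$ equals the product $K_q$ of \eqref{eq:kq}. The coefficient $[x^k]\,a(x)^2$ counts the polynomials $T^jg^2$ of degree $k$, where $g$ is a product of primes with $\chi(P)=-1$. Such a polynomial is $G^2$ if $k$ is even and $TG^2$ if $k$ is odd, with $G$ monic of degree $\lfloor k/2\rfloor$. Thus, for $k\ge1$,
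\begin{equation}\label{eq:squares}
0\le2a_k\le[x^k]\,a(x)^2\le q^{\lfloor k/2\rfloor}.
\end{equation}

Now let $h(u)=a(u/q)$, so that $h_0=1$, $h(1)=K_q$ and $0\le h_k\le\frac12q^{-\lceil k/2\rceil}$ for $k\ge1$. Summing over $k$ gives $1\le K_q\le1+\frac1{q-1}$. Since $q\ge3$, we also have
\begin{equation}
\sum_{k\ge1}k^2h_k\le\frac1{2q}\sum_{j\ge1}\frac{(2j-1)^2+(2j)^2}{3^{j-1}}=\frac{57}{4q}<\frac{15}q.
\end{equation}
By \eqref{eq:factor}, $B(n,q)/q^n=[u^n]\,h(u)(1-u)^{-1/2}$, and Lemma \ref{lem:key} gives \eqref{eq:main}.\qed

\subsection{Proof of Proposition \ref{prop:fermat}}\label{sec:fermat}
We adapt Thue's proof of Fermat's theorem. Let $P\ne T$ have degree $d$, and let $\theta\in\FF_{q^d}$ be a root of $P$. Then $P(0)=\prod_{i=0}^{d-1}(-\theta)^{q^i}$, so $P(0)^{(q-1)/2}=(-\theta)^{(q^d-1)/2}$. By Euler's criterion, $\chi(P)=1$ if and only if $-T$ is a square modulo $P$.

Consequently, if $\chi(P)=-1$ and $P$ divides $f=A^2+TB^2$, then $P$ divides $B$ and $A$. So $f/P^2$ has the same form, and by induction $P$ divides $f$ to an even power.

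For the converse, note that the polynomials $A^2+TB^2$ are the norms from $\FF_q[\sqrt{-T}]$, so they are closed under multiplication. They include $T$ and all squares. It remains to represent a prime $P$ of degree $d$ with $\chi(P)=1$. Choose $S$ with $S^2\equiv-T\bmod P$. The pairs $(A,B)$ with $\deg A\le d/2$ and $\deg B\le(d-1)/2$ form a space of dimension $d+1$, so some nonzero pair satisfies $A\equiv SB\bmod P$. Then $A^2+TB^2$ is a multiple of $P$ of degree at most $d$. Since $A^2$ and $TB^2$ have different degrees, their sum is nonzero and its leading coefficient is a square $c^2$. Hence $P=(A/c)^2+T(B/c)^2$.\qed

\section{Polynomials with prime factors of even degree}\label{sec:even}
We prove Theorem \ref{thm:even}. Let
\begin{equation}
U(x)=\prod_{2\mid\deg P}(1-x^{(\deg P)/2})^{-1},\qquad V(x)=\prod_{2\nmid\deg P}(1-x^{\deg P})^{-1}.
\end{equation}
For $i=1,2,3$, the series $F_i(x)=\sum_nB_i(2n,q)x^n$ equals $U(x)V(x)$, $U(x)$ and $U(x)/U(x^2)$, respectively. With $Z$ as in \eqref{eq:zl} we have $U(x^2)^2V(x^2)=Z(x)Z(-x)$, and so $U(x)^2V(x)=(1-q^2x)^{-1}$. Therefore $F_i(x)=H_i(x)(1-q^2x)^{-1/2}$, where
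\begin{equation}
H_1(x)=V(x)^{\frac12},\qquad H_2(x)=V(x)^{-\frac12},\qquad H_3(x)=V(x)^{-\frac12}U(x^2)^{-1}.
\end{equation}
Each $H_i$ is a product $\prod_P(1-x^{\deg P})^{e_P}$ with $|e_P|\le1$. As $\left|\binom{e_P}{j}\right|\le1$ for all $j$, we get $|[x^k]H_i(x)|\le[x^k]Z(x)=q^k$. Thus $h(u)=H_i(u/q^2)$ has $h_0=1$ and $|h_k|\le q^{-k}$, which gives
\begin{equation}
|h(1)-1|\le\frac1{q-1},\qquad\sum_{k\ge1}k^2|h_k|\le\frac1q\sum_{k\ge1}\frac{k^2}{2^{k-1}}=\frac{12}q.
\end{equation}
Lemma \ref{lem:key} yields the theorem with $C_{q,i}=H_i(q^{-2})$.\qed

\section{Asymptotics}\label{sec:asymp}
\subsection{Proof of Lemma \ref{lem:key}}\label{sec:lemproof}
For $j\ge1$ we have
\begin{equation}\label{eq:ratio}
\frac j{j+1}\le\frac{w_j}{w_{j-1}}=\frac{2j-1}{2j}\le\sqrt{\frac j{j+1}},
\end{equation}
the last step being $(2j-1)^2(j+1)=4j^3-3j+1\le4j^3$. Products of these bounds telescope. They give $w_n\le n^{-1/2}$ and, for $1\le k\le n$,
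\begin{equation}
1\le\frac{w_{n-k}}{w_n}\le\frac{n+1}{n+1-k}=1+\frac k{n+1-k}\le1+\frac{k^2}n,
\end{equation}
because $k(n+1-k)-n=(k-1)(n-k)\ge0$. Set $w_j=0$ for $j<0$. Then
\begin{equation}\label{eq:termwise}
|w_{n-k}-w_n|\le\frac{k^2}n\,w_n\le\frac{k^2}{n^{3/2}}\qquad\text{for all }k\ge0,
\end{equation}
the cases $k=0$ and $k>n$ being trivial. The quantity to be bounded is $\left|\sum_{k\ge0}h_k(w_{n-k}-w_n)\right|$, so the lemma follows from \eqref{eq:termwise}.\qed

\subsection{Proof of Theorem \ref{thm:darboux}}
Let $b_j=\binom{j+c_1-1}{j}$. Put $\rho_k=b_{n-k}/b_n$ for $0\le k\le n$, and $\rho_k=0$ for $k>n$. Since $h^{(j)}(1)/j!=\sum_k\binom kjh_k$, we have
\begin{equation}\label{eq:E}
E=\sum_{k\ge0}h_kR_k,\qquad\text{where}\quad R_k=\rho_k-\sum_{j=0}^m\binom kj\gamma_j,\quad\gamma_j=\frac{\binom{j-c_1}{j}}{\binom{n+c_1-1}{j}}.
\end{equation}
In place of \eqref{eq:termwise} we shall prove
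\begin{equation}\label{eq:R}
|R_k|\le(m+1)(k)_{m+1}\left(\frac{k+1}n\right)^{m+1}+\frac n{c_1}\cdot1_{k=n}\qquad\text{for all }k\ge0.
\end{equation}

The recurrence $jb_j=(j-1+c_1)b_{j-1}$ shows that $jb_j$ increases with $j$. Hence $\rho_k\le n/(n-k)$ for $k<n$, and $\rho_n\le n/c_1$. If $k\ge n$, then \eqref{eq:R} is immediate, since $0<\gamma_j\le1$ and $\binom kj\le(k)_{m+1}$ for $j\le m$.

For $k<n$ we use finite differences, as is done in \cite[Lem.~8.1]{gor}. Write $\Delta\rho_l=\rho_{l+1}-\rho_l$. For $l+j\le n$,
\begin{equation}\label{eq:diff}
\Delta^j\rho_l=\rho_l\prod_{i=1}^j\frac{i-c_1}{n-l-i+c_1}>0.
\end{equation}
This follows by induction on $j$, because replacing $l$ by $l+1$ multiplies the middle expression by $\frac{n-l}{n-l-j-1+c_1}$. In particular $\gamma_j=\Delta^j\rho_0$, so $R_k$ is the remainder in Newton's forward difference formula:
\begin{equation}
R_k=\sum_{l=0}^{k-m-1}\binom{k-1-l}{m}\Delta^{m+1}\rho_l.
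\end{equation}
The sum is empty if $k\le m$. Otherwise, \eqref{eq:diff} gives $\Delta^{m+1}\rho_l\le(m+1)!\,(n-k)^{-m}\Delta\rho_l$ in each term, so
\begin{equation}
0\le R_k\le\binom{k-1}m\frac{(m+1)!}{(n-k)^m}(\rho_k-1)\le\frac{(m+1)(k)_{m+1}}{(n-k)^{m+1}}.
\end{equation}
As $(k+1)(n-k)\ge n$, this proves \eqref{eq:R}.

Expanding the exponential that defines $h$ shows that $|h_k|\le[u^k](1-ru)^{-c_2}=\binom{k+c_2-1}{k}r^k$. Insert this and \eqref{eq:R} in \eqref{eq:E}. The second term of \eqref{eq:R} produces the second term of \eqref{eq:darboux}. After the substitution $k=l+m+1$, the first produces
\begin{equation}
(m+1)(c_2+m)_{m+1}\left(\frac rn\right)^{m+1}\sum_{l\ge0}(l+m+2)^{m+1}\binom{l+c_2+m}{l}r^l.
\end{equation}
Let $M_m=\max_{l\ge0}(l+m+2)^{m+1}(5/6)^l$, so that $M_0<3$. The last sum is at most
\begin{equation}
M_m\left(1-\frac{6r}5\right)^{-c_2-m-1}\le7^{m+1}M_m\,e^{3c_2r}.
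\end{equation}
Here we used $(1-6r/5)^{-1}\le\min\{7,e^{3r}\}$, which holds at $r=0$ and $r=1/\sqrt2$, and in between by convexity of $-\ln(1-6r/5)$. This gives the first inequality of \eqref{eq:darboux}, with $D_m=(m+1)7^{m+1}M_m$. The second holds because $r^n\le r^{m+1}2^{-(n-m-1)/2}$, while $\binom{n+c_2-1}{n}$ grows at most polynomially in $n$.\qed

\end{document}
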